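\documentclass[12pt]{amsart}
\usepackage{latexsym}
\usepackage{amssymb}

\let\cal\mathcal
\def\ep{{}{\hfill $\Box$} \vskip 5pt \par}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\HH{\mathcal H}
\def\N{\mathcal N}
\def\Mm{\mathcal M_m}
\def\Hk{H^\infty_k}
\def\Sl{\mathcal S_\lambda}

\begin{document}
\setlength{\baselineskip}{18pt}
\title[A Short Proof of the Localization Theorem]
{A Short Proof of the Localization Theorem for Nevanlinna-Pick Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Math Subject Classification: Primary 47A20, Secondary 46E22, 47A57}

\begin{abstract}
Agler and McCarthy showed that a Hilbert space of holomorphic functions has
the $m\times m$ Nevanlinna-Pick property exactly when $m$-contractive
representations of its multiplier algebra localize to finite sets. We derive
this from one application of the Hahn-Banach theorem, without extending the
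data point by point. The proof needs no spectral hypotheses and works for
each set of nodes separately. We also prove the dilation form of the theorem,
whose literal statement needs a correction.
\end{abstract}

\maketitle

\noindent{\bf \S 0.\ Introduction}
\vspace{2mm}

The model for everything below is the theorem of Pick [{\bf P}] and
Nevanlinna [{\bf N}], which we recall in its matrix form (see [{\bf AM3}]).
We write $\Mm$ for the $m\times m$ complex matrices and $\D$ for the open
unit disc. In block matrices, $j$ is the row index.
\vspace{5mm}

\noindent{\bf Theorem 0.1.}\ \ {\em Given distinct
$\lambda_1,\dots,\lambda_n\in\D$ and $z_1,\dots,z_n\in\Mm$, the equations
$\varphi(\lambda_i)=z_i$ have a holomorphic solution $\varphi:\D\to\Mm$ with
$\sup_\D\|\varphi\|\le1$ precisely when
$[(1-z_jz_i^*)/(1-\lambda_j\overline\lambda_i)]\ge0$.}
\vspace{5mm}

Agler and McCarthy [{\bf AM1}] determined which kernels can replace the
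Szeg\H o kernel here. Let $\HH$ be a Hilbert space of holomorphic functions
on a bounded domain $U\subseteq\C^d$, with kernel functions $k_\mu$,
$\mu\in U$, and multiplier algebra $\Hk$. As in [{\bf AM1}], no $k_\mu$ is
zero, and the coordinate functions are multipliers. They form a $d$-tuple of
operators $M=(M^r)$. The space is called {\it regular} if, in addition, the
Taylor spectrum of $M$ lies in $K=cl(U)$, its essential spectrum lies in
$\partial U$, and $\bigcap_r\ker(\mu^r-M^r)^*$ has dimension one for each
$\mu\in U$. We assume regularity only where we say so.

Take distinct nodes $\lambda=(\lambda_1,\dots,\lambda_n)$ in $U$ and data
$z_1,\dots,z_n\in\Mm$. An {\it interpolant} is a $\varphi\in\Mm\otimes\Hk$
with $\varphi(\lambda_i)=z_i$ for all $i$. It is normed as an operator on
$\C^m\otimes\HH$. The Pick condition is
$$\big[(1-z_jz_i^*)\,k_{\lambda_i}(\lambda_j)\big]\ \ge\ 0.\leqno(0.2)$$

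\noindent{\bf Question 0.3.}\ \ For which $\HH$ is (0.2) equivalent, for all
nodes and all data in $\Mm$, to the existence of a contractive interpolant?
\vspace{5mm}

Such an $\HH$ is an {\it $m$-interpolation space}, and it is a {\it complete
interpolation space} if this holds for every $m$. The answer in [{\bf AM1}]
uses the class $\Sl$ of commuting $d$-tuples $T$ of Hilbert space operators
that have spectrum in $\{\lambda_1,\dots,\lambda_n\}$ and are annihilated by
every holomorphic function on $U$ vanishing at the nodes. One member of $\Sl$
is the compression $T_\lambda$ of $M$ to the span of
$k_{\lambda_1},\dots,k_{\lambda_n}$. Each $T\in\Sl$ gives two homomorphisms,
$$\Phi_T:\varphi\mapsto\varphi(T)\qquad\hbox{and}\qquad
\Psi_T:\varphi(T_\lambda)\mapsto\varphi(T)\qquad(\varphi\in\Hk).$$
A map is $m$-contractive if it is contractive when applied entrywise to
$m\times m$ matrices. The space $\HH$ has the {\it $m$-contractive
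localization property} if, for all $\lambda$ and all $T\in\Sl$, the
$m$-contractivity of $\Phi_T$ implies that of $\Psi_T$. For regular spaces,
the following is [{\bf AM1}, Theorem 3.6].
\vspace{5mm}

\noindent{\bf Theorem 3.2.}\ \ {\em For each $m$, the $m$-interpolation
spaces are exactly the spaces with the $m$-contractive localization
property.}
\vspace{5mm}

The hard half is the construction of an interpolant. In [{\bf AM1}] this is
done by adding one node at a time. That a node can be added with no increase
in norm is shown by differentiating the norm at a minimizer and applying a
minimax theorem (Proposition 2.1 there). The step is then repeated along a
countable set of uniqueness, and a limit is taken (Proposition 3.2 there).
Point-by-point extension also underlies [{\bf Q}] and [{\bf AM2}]. Parrott's
completion theorem [{\bf Par}] shortens the one-point step (see the book
[{\bf AM3}]), but leaves the iteration and the limit in place. The later
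characterizations of Clou\^atre and Hartz [{\bf CH}] and the short argument
of Knese [{\bf K}] concern complete interpolation, and not a fixed $m$.

Our proof never adds a node. Lemma 1.5 is a computation with one orthogonal
projection. Under localization and (0.2), it shows that on any given finite
family of vectors, interpolants come arbitrarily close to being contractive
in mean square. Lemma 2.1, a separation argument, shows that if no
interpolant is a contraction, then this fails for some finite family.

The technique is not new. Duality entered the subject with Sarason
[{\bf S2}]. The subspaces in Lemma 1.5 are of the kind used to represent
quotient algebras by Cole, Lewis and Wermer [{\bf CLW}], McCullough
[{\bf M}], Arias and Popescu [{\bf AP}, \S5], and Davidson and Hamilton
[{\bf DH}, \S3]. Our two lemmas are a pared-down form of the distance
formulas in the last two papers, with no quotient norm and no factorization
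hypothesis. They could be replaced by the much deeper theorem of Blecher,
Ruan and Sinclair [{\bf BRS}]. Amar [{\bf Am}] makes a similar passage from
mean square solutions to bounded ones in the corona problem. We use none of
these results. What we have not found in the literature is the observation
that this argument proves the localization theorem outright.

The theorem also has a dilation form. Let $\cal B\subseteq\cal L(\cal G)$ be
a unital algebra of operators. A unital homomorphism $\theta$ from $\cal B$
to the operators on a Hilbert space {\it dilates} if there are a unital
$*$-representation $\pi$ of $\cal L(\cal G)$ and $\pi(\cal B)$-invariant
subspaces $\N_1\subseteq\N_2$ such that $\theta$ is unitarily equivalent to
the compression of $\pi|\cal B$ to $\N_2\ominus\N_1$.

In [{\bf AM1}] dilations are defined for tuples instead. For regular $\HH$,
a tuple has an {\it $H(K)$-dilation} to $\pi(M)$ if it is unitarily
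equivalent to the compression of $\pi(M)$ to $\N_2\ominus\N_1$, where
$\N_1\subseteq\N_2$ are invariant under $h(\pi(M))$ for all $h$ holomorphic
near $K$. The same definition applies with $T_\lambda$ in place of $M$. We
say {\it $H(K)$-dilations localize} if, for all $\lambda$, each $T\in\Sl$
with an $H(K)$-dilation to some $\pi(M)$ has one to some $\pi'(T_\lambda)$.
Theorem 3.5 of [{\bf AM1}] asserts that this property characterizes complete
interpolation spaces. Its proof treats an $H(K)$-dilation of $T$ as the same
thing as a dilation of $\Phi_T$, and so uses the following statement.
$$\begin{array}{l}
\hbox{For all $\lambda$, if $T\in\Sl$ has an $H(K)$-dilation to some
$\pi(M)$,}\\
\hbox{then $\Phi_T$ is completely contractive.}
\end{array}\leqno(0.4)$$

\noindent{\bf Theorem 3.3.}\ \ {\em {\rm(a)} $\HH$ is a complete
interpolation space if and only if, for all $\lambda$ and $T\in\Sl$, $\Psi_T$
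dilates whenever $\Phi_T$ does.

{\rm(b)} For regular $\HH$, $H(K)$-dilations localize if and only if $\HH$ is
a complete interpolation space and {\rm(0.4)} holds.}
\vspace{5mm}

Part (a) is [{\bf AM1}, Theorem 3.5] in the sense in which it is proved
there, and part (b) settles the literal reading. In Section 4 we check (0.4)
for the spaces to which [{\bf AM1}] applies the theorem, and show by an
example that it cannot be omitted from (b).

Throughout, we identify a multiplier with the operator it defines, and
$I_\lambda$ is the ideal of scalar multipliers vanishing at the nodes. Square
brackets around vectors denote closed linear span. A superscript $(s)$
denotes the direct sum of $s$ copies of a space or an operator, and we
identify $(\C^m\otimes\HH)^{(s)}$ with $\C^m\otimes\HH^{(s)}$.

\vspace{1cm}
\noindent{\bf \S 1.\ Subquotient Models}
\vspace{2mm}

Fix the nodes $\lambda$, and polynomials $e_1,\dots,e_n$ with
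$e_i(\lambda_j)=\delta_{ij}$. We begin with three routine facts.

First, by the reproducing property, an operator $X$ on $\C^m\otimes\HH$ is
multiplication by a function $\varphi:U\to\Mm$ exactly when
$$X^*(a\otimes k_\mu)=\varphi(\mu)^*a\otimes k_\mu
\qquad(a\in\C^m,\ \mu\in U).\leqno(1.1)$$
So $\Mm\otimes\Hk$ consists of the operators whose adjoints leave every
$\C^m\otimes k_\mu$ invariant. Multipliers are holomorphic because $\HH$ has
no common zero.

Second, suppose a commuting tuple $T$ is annihilated by the polynomials in
$I_\lambda$. Then the $e_i(T)$ are mutually annihilating idempotents with sum
$1$, and $T^re_i(T)=\lambda_i^re_i(T)$. Thus $T$ is similar to a direct sum
of the scalar tuples $\lambda_i$. Hence $T\in\Sl$, and
$$h(T)=\sum_ih(\lambda_i)e_i(T)\leqno(1.2)$$
for $h$ holomorphic near the nodes. Since
$\varphi-\sum_i\varphi(\lambda_i)e_i\in I_\lambda$ for $\varphi\in\Hk$, we
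obtain the following.
$$\begin{array}{l}
\hbox{If $\theta:\Hk\to\cal L(\N)$ is a unital homomorphism and
$\theta(I_\lambda)=0$,}\\
\hbox{then $T=\theta(M)$ is in $\Sl$ and $\Phi_T=\theta$.}
\end{array}\leqno(1.3)$$

Third, by (1.1), compression to $[k_{\lambda_1},\dots,k_{\lambda_n}]$ is a
unital homomorphism on $\Hk$ with kernel $I_\lambda$. So it equals
$\Phi_{T_\lambda}$, and each $\Psi_T$ is well defined. If $p$ is any
interpolant of $z_1,\dots,z_n$ and $u=\sum_ia_i\otimes k_{\lambda_i}$, then
(1.1) gives
$$\|u\|^2-\|p(T_\lambda)^*u\|^2=
\sum_{i,j}\langle(1-z_jz_i^*)a_i,a_j\rangle\,k_{\lambda_i}(\lambda_j).$$
Therefore
$$\hbox{(0.2) holds if and only if }\|p(T_\lambda)\|\le1.\leqno(1.4)$$

Call $T\in\Sl$ a {\it subquotient} if $\Phi_T$ is the compression of
$\varphi\mapsto\varphi^{(s)}$ to $\N_2\ominus\N_1$, where $s$ is finite and
$\N_1\subseteq\N_2$ are subspaces of $\HH^{(s)}$ invariant under all
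multipliers. In that case $\Phi_T$ is plainly completely contractive.
\vspace{5mm}

\noindent{\bf Lemma 1.5.}\ \ {\em For each $x\in\C^m\otimes\HH^{(s)}$ there
is a subquotient $T\in\Sl$ such that, for every $p\in\Mm\otimes\Hk$,
$$\inf_{\psi\in\Mm\otimes I_\lambda}\|(p+\psi)^{(s)}x\|
\ \le\ \|p(T)\|\,\|x\|.$$}

\noindent{\bf Proof.}\ \ We omit the superscript $(s)$ on multipliers. Let
$x_1,\dots,x_m\in\HH^{(s)}$ be the components of $x$, and set
$$\N_2=[\varphi x_b:\varphi\in\Hk,\ 1\le b\le m],\qquad
\N_1=[\varphi x_b:\varphi\in I_\lambda,\ 1\le b\le m].$$
Both are invariant under $\Hk$, and $I_\lambda\N_2\subseteq\N_1$. Let $Q$ be
the projection onto $\N_2\ominus\N_1$, and let $\theta(\varphi)$ be the
compression of $\varphi$ to this space. As $\N_1$ is invariant,
$$\theta(\varphi)Qv=Q\varphi v\qquad(\varphi\in\Hk,\ v\in\N_2).\leqno(1.6)$$
So $\theta$ is a unital homomorphism with $\theta(I_\lambda)=0$. By (1.3),
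$\theta=\Phi_T$ for a subquotient $T$.

The vectors $\psi x$ with $\psi\in\Mm\otimes I_\lambda$ are dense in
$\C^m\otimes\N_1$, since the rows of $\psi$ can be chosen independently. The
infimum is therefore the distance from $px\in\C^m\otimes\N_2$ to
$\C^m\otimes\N_1$. By (1.6) this distance is
$$\|(1\otimes Q)px\|=\|p(T)(1\otimes Q)x\|\le\|p(T)\|\,\|x\|.$$
\ep

\vspace{1cm}
\noindent{\bf \S 2.\ Separation from the Unit Ball}
\vspace{2mm}

The second lemma concerns an arbitrary Hilbert space $\cal E$.
\vspace{5mm}

\noindent{\bf Lemma 2.1.}\ \ {\em Let $\cal V\subseteq\cal L(\cal E)$ be
nonempty, convex, and closed in the weak operator topology. If $\cal V$
contains no contraction, then for some finite $s$ there is a unit vector
$x\in\cal E^{(s)}$ with $\inf_{X\in\cal V}\|X^{(s)}x\|>1$.}
\vspace{5mm}

\noindent{\bf Proof.}\ \ The closed unit ball of $\cal L(\cal E)$ is compact
in the weak operator topology, so the Hahn-Banach theorem separates it
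strictly from $\cal V$. That is, there is a weak operator continuous linear
functional $L$ with
$$\inf_{X\in\cal V}{\rm Re}\,L(X)>\|L\|=1.$$
Such a functional has the form $L(X)={\rm tr}(XR)$, where $R$ has finite rank
and trace norm $1$. The singular value decomposition of $R$ gives
$L(X)=\sum_{j=1}^st_j\langle Xu_j,v_j\rangle$, with unit vectors $u_j,v_j$
and positive numbers $t_j$ of sum $1$. Then $x=(\sqrt{t_j}\,u_j)$ and
$y=(\sqrt{t_j}\,v_j)$ are unit vectors in $\cal E^{(s)}$, and
$\|X^{(s)}x\|\ge|\langle X^{(s)}x,y\rangle|=|L(X)|$.
\ep

\vspace{1cm}
\noindent{\bf \S 3.\ Interpolation and Localization}
\vspace{2mm}

We prove the equivalence for one set of nodes at a time.
\vspace{5mm}

\noindent{\bf Proposition 3.1.}\ \ {\em For fixed $m$ and $\lambda$, the
following are equivalent.
\begin{enumerate}
\item[(i)] All data in $\Mm$ satisfying {\rm(0.2)} have a contractive
interpolant.
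\item[(ii)] $\Psi_T$ is $m$-contractive whenever $T\in\Sl$ and $\Phi_T$ is
$m$-contractive.
\item[(iii)] $\Psi_T$ is $m$-contractive whenever $T\in\Sl$ is a subquotient.
\end{enumerate}}
\vspace{3mm}

\noindent{\bf Proof.}\ \ Assume (i), and let $\Phi_T$ be $m$-contractive.
Suppose $p\in\Mm\otimes\Hk$ and $\|p(T_\lambda)\|\le1$. By (1.4) and (i),
some contractive multiplier $\varphi$ agrees with $p$ at the nodes. Then
$\|p(T)\|=\|\varphi(T)\|\le1$, which proves (ii).

That (ii) implies (iii) is immediate.

Assume (iii), and let $z_1,\dots,z_n$ satisfy (0.2). Put $p=\sum_iz_ie_i$.
The set of interpolants is the convex set $\cal V=p+\Mm\otimes I_\lambda$. By
(1.1), $X\in\cal V$ if and only if $X^*$ leaves every $\C^m\otimes k_\mu$
invariant and acts as $z_i^*\otimes1$ on each $\C^m\otimes k_{\lambda_i}$. So
$\cal V$ is closed in the weak operator topology. Suppose it contains no
contraction. Take the unit vector $x$ given by Lemma 2.1, and then the
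subquotient $T$ given by Lemma 1.5. By (iii) and (1.4),
$$1\ <\ \inf_{\varphi\in\cal V}\|\varphi^{(s)}x\|\ \le\ \|p(T)\|\ \le\
\|p(T_\lambda)\|\ \le\ 1.$$
This contradiction proves (i).
\ep
\vspace{3mm}

\noindent{\bf Theorem 3.2.}\ \ {\em For each $m$, the $m$-interpolation
spaces are exactly the spaces with the $m$-contractive localization
property.}
\vspace{5mm}

\noindent{\bf Proof.}\ \ A contractive interpolant $\varphi$ always forces
(0.2), by (1.4) and the inequality $\|\varphi(T_\lambda)\|\le\|\varphi\|$.
Now apply the equivalence of (i) and (ii) to every $\lambda$.
\ep

To pass to dilations we use, as [{\bf AM1}] does, Arveson's theorem: {\it a
unital homomorphism of a unital algebra of operators dilates if and only if
it is completely contractive.} See [{\bf Arv}] or [{\bf Pau}, Corollary 7.7].
The form $\N_2\ominus\N_1$ of the subspace is due to Sarason [{\bf S1}].
\vspace{5mm}

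\noindent{\bf Theorem 3.3.}\ \ {\em {\rm(a)} $\HH$ is a complete
interpolation space if and only if, for all $\lambda$ and $T\in\Sl$, $\Psi_T$
dilates whenever $\Phi_T$ does.

{\rm(b)} For regular $\HH$, $H(K)$-dilations localize if and only if $\HH$ is
a complete interpolation space and {\rm(0.4)} holds.}
\vspace{5mm}

\noindent{\bf Proof.}\ \ (a) By Arveson's theorem, the condition says that
$\Psi_T$ is completely contractive whenever $\Phi_T$ is. This holds if (ii)
holds for all $m$ and $\lambda$, and it implies (iii) for all $m$ and
$\lambda$. So Proposition 3.1 applies.

(b) By (1.2), every function of $T_\lambda$, or of $\pi'(T_\lambda)$, is a
polynomial in that tuple. Hence $T\in\Sl$ has an $H(K)$-dilation to some
$\pi'(T_\lambda)$ if and only if $\Psi_T$ dilates, that is, if and only if
$\Psi_T$ is completely contractive. With (a), this proves the ``if'' part.

Conversely, suppose $H(K)$-dilations localize. Then (0.4) holds, because
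$\Phi_T=\Psi_T\circ\Phi_{T_\lambda}$ and $\Phi_{T_\lambda}$ is a compression.
If $h$ is holomorphic near $K$, then $h(M^{(s)})$ is multiplication by $h$,
since evaluation at $\mu$ intertwines $M^{(s)}$ with the scalar tuple $\mu$
and Taylor's calculus [{\bf T}] respects intertwining maps. So every
subquotient has an $H(K)$-dilation to $\pi(M)$, where $\pi(X)=X^{(s)}$. Thus
(iii) holds for all $m$ and $\lambda$, and $\HH$ is a complete interpolation
space.
\ep

\vspace{1cm}
\noindent{\bf \S 4.\ An Example and Some Remarks}
\vspace{2mm}

Nothing in this section is needed for the proofs above. We first note that
(0.4) holds if every contractive matrix multiplier is a pointwise limit of
matrix polynomials of multiplier norm at most one. Indeed, an $H(K)$-dilation
gives $\|q(T)\|\le\|q(M)\|$ for matrix polynomials $q$, and (1.2) lets us
pass to the limit. If $U$ is the unit ball and the rotations
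$\mu\mapsto e^{it}\mu$ act unitarily on $\HH$, the Fej\'er means of a
multiplier are such polynomials. This covers the Dirichlet space and the
kernel $(1-\langle\mu,\lambda\rangle)^{-1}$, the two applications in
[{\bf AM1}, \S4]. In general, however, $K$ does not determine $U$, and (0.4)
can fail.
\vspace{5mm}

\noindent{\bf Proposition 4.1.}\ \ {\em On the slit disc
$U=\D\setminus[\frac12,1)$ there is a regular complete interpolation space
for which $H(K)$-dilations do not localize.}
\vspace{5mm}

\noindent{\bf Proof.}\ \ Here $K$ is the closed unit disc. Let $g$ map $\D$
conformally onto $U$ with $g(0)=0$. Let $\HH=\{f\circ g^{-1}:f\in H^2\}$,
with the norm carried over from the Hardy space $H^2$. Matrix multipliers of
$\HH$ are the bounded holomorphic functions on $U$ with the supremum norm,
and $\HH$ is a complete interpolation space by Theorem 0.1.

The operator $M$ is unitarily equivalent to multiplication by $g$ on $H^2$,
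so its spectrum is $K$. Let $w\in\D$. Since $g$ is injective and open,
$g-g(w)$ is bounded away from zero outside any neighborhood of $w$, and it
has a simple zero at $w$. So $(g(\zeta)-g(w))/(\zeta-w)$ is invertible in
$H^\infty(\D)$. Hence $M-g(w)$ is Fredholm with one-dimensional cokernel, and
$\HH$ is regular.

Fix $w\in\D\setminus\{0\}$, and put $a=g(w)$ and $\lambda=(0,a)$. By
Schwarz's lemma, $0<|a|<|w|$. The contractive multiplier $g^{-1}$ agrees with
$\mu\mapsto(w/a)\mu$ at both nodes, so
$$\|T_\lambda\|\le|a/w|<1.\leqno(4.2)$$

Let $T$ be the compression of the unilateral shift on $H^2$ to the span of
the Szeg\H o kernels at $0$ and $a$. It has the distinct eigenvalues $0$ and
$a$, so $T\in\Sl$. The span contains a nonzero $f$ with $f(0)=0$, and
$\|T^*f\|=\|f\|$ because $T^*$ is a restriction of the backward shift. Thus
$\|T\|=1$, and by (4.2), $T$ is not a compression of any $\pi'(T_\lambda)$.

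On the other hand, every matrix polynomial $q$ satisfies
$$\|q(T)\|\le\sup_\D\|q\|=\sup_U\|q\|=\|q(M)\|.$$
By Arveson's theorem the homomorphism $q(M)\mapsto q(T)$ dilates. A function
$h$ holomorphic near $K$ has a power series of radius greater than one, so
subspaces invariant under the contraction $\pi(M)$ are invariant under
$h(\pi(M))$. Therefore $T$ has an $H(K)$-dilation to some $\pi(M)$.
\ep

We end by comparing what the two proofs of Theorem 3.2 give. The proof in
[{\bf AM1}] uses localization at arbitrarily large sets of nodes to solve a
single problem. Proposition 3.1 uses it only at the given nodes, and so also
characterizes the $n$-point interpolation property for each $n$. Moreover, in
(iii) it suffices to test tuples on spaces of dimension at most $mn$, since
the space $\N_2\ominus\N_1$ in Lemma 1.5 is spanned by the vectors $Qe_ix_b$.
On the other hand, the longer proof yields an explicit one-point criterion
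[{\bf AM1}, Proposition 2.1], which is used in [{\bf AM2}] and which our
argument does not recover.

\vspace{1cm}

\end{document}
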